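# The approximability of maximum interval constrained coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well one can approximate the maximum number OPT of simultaneously satisfiable intervals in interval constrained coloring. For a fixed number of colors, the problem was known to be APX-hard and to have an $O(\sqrt{\mathrm{OPT}})$-approximation. We prove that this ratio is optimal up to a constant factor: under the Exponential Time Hypothesis there is no $o(\sqrt{\mathrm{OPT}})$-approximation, already for two colors. We also show that every constant or polylogarithmic ratio is NP-hard to achieve. The same bounds hold for maximum feasible subsystems of linear systems with the consecutive-ones property.

## 1 Introduction

An instance of *maximum interval constrained $k$-coloring* consists of nodes $[n]=\{1,\dots,n\}$, a set of $m$ distinct intervals of nodes, and a requirement $r(I)\in\mathbb Z_{\ge0}^k$ for each interval $I$. The entries of $r(I)$ sum to $|I|$. A coloring $\chi:[n]\to[k]$ *satisfies* $I$ if every color $c$ appears exactly $r(I)_c$ times in $I$. The goal is to satisfy as many intervals as possible, and OPT denotes this maximum. An algorithm has ratio $\rho$ if it always satisfies at least $\mathrm{OPT}/\rho$ intervals.

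The problem comes from hydrogen-deuterium exchange experiments. Nodes are the residues of a protein, colors are exchange rates, and intervals are measured fragments. Measurements contain errors, so one cannot expect a coloring that explains all of them. The question is how much of the data can be explained efficiently.

For two colors, the task is to find a largest feasible subsystem of

$$Ax=b,\qquad x\in\{0,1\}^n, \tag{1}$$

where $A$ is a 0/1 matrix whose ones are consecutive in each row. Allowing any real $x\ge0$, and repeated rows, gives the *maximum feasible subsystem problem for interval matrices*.

### 1.1 Related Work

Althaus et al. [1] introduced the coloring problem and showed that feasibility is decidable in polynomial time for $k=2$. Feasibility is NP-hard when $k$ is part of the input [2]. Byrka, Karrenbauer and Sanità [6] proved this for $k=3$. They also showed that, for some $\epsilon>0$, it is NP-hard to satisfy a $1-\epsilon$ fraction of a feasible instance. On feasible instances with three colors, LP rounding satisfies a $5/16$ fraction [2, 6].

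For general instances and fixed $k$, Canzar, Elbassioni, Elmasry and Raman [7] gave an $O(\sqrt{\mathrm{OPT}})$-approximation and proved APX-hardness for $k=2$. Elbassioni, Raman, Ray and Sitters [13] obtained the same two bounds for interval matrices, with an extra logarithmic factor in the ratio. To our knowledge, a constant ratio had not been excluded for either problem.

Our reductions pass through equations with two variables. Feige and Reichman [14] excluded constant ratios for such equations modulo large primes. O'Donnell, Wu and Zhou [20] did so over the integers under the Unique Games Conjecture.

We also use binary constraint satisfaction problems (2-CSPs) with few variables and many labels. For $N$ variables, Dinur and Manurangsi [11] proved hardness within $N^{1-o(1)}$ under the Exponential Time Hypothesis (ETH). Ratio $o(N)$ is excluded in [18] under a strong planted clique hypothesis. A constant gap against fixed-parameter algorithms follows from ETH by [15].

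### 1.2 Our contribution

Our main result, Theorem 12, shows that the algorithm of [7] has the best possible ratio up to a constant factor. Under ETH, for every fixed $k\ge2$, no algorithm has ratio $o(\sqrt{\mathrm{OPT}})$, even with running time $f(\mathrm{OPT})\,n^{O(1)}$ for an arbitrary function $f$. Under the gap version of ETH, the bound holds against polynomial time even when OPT is polynomially large in $n$. The hard instances are unweighted, their intervals are distinct, and all intervals contain a common node.

To lose only a constant factor, we construct $N$ large sets of integers whose translates can overlap in only $O(N)$ elements in total. We combine them with a 2-CSP in which either all pairs of variables can be made to agree, or any $v$ variables yield only $O(v)$ agreeing pairs.

Section 2 gives a simpler reduction, which yields lower bounds in terms of $n$, including one under $\mathrm P\ne\mathrm{NP}$. It also shows that ratio $m^{1-\epsilon}$ is NP-hard when $k$ is part of the input. For fixed $k$, we do not obtain hardness within $n^\delta$ for a fixed $\delta>0$.

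Throughout, ETH is the statement that, for some $\delta_0>0$, 3-SAT with $s$ clauses cannot be decided in time $O(2^{\delta_0 s})$ [16].

## 2 NP-hardness of approximation

**Theorem 1.** *Fix $k\ge2$. No polynomial time algorithm for maximum interval constrained $k$-coloring has ratio*

*(a) $(\log n)^c$, for any $c>0$, unless $\mathrm P=\mathrm{NP}$;*

*(b) $2^{(\log n)^{1-\epsilon}}$, for any $\epsilon>0$, unless NP has quasi-polynomial time algorithms;*

*(c) $n^{c_0/\log\log\log n}$, for some absolute $c_0>0$, unless ETH fails.*

*Proof.* We reduce from 2-CSP. An instance is a loopless multigraph with a nonempty label set at each vertex and a relation on each edge. Its *value* is the largest fraction of relations satisfied by one assignment of labels. We call color 1 RED and color 2 BLACK.

**Intervals encoding equations.** A *difference system* is a list of $m$ equations $z_v-z_u=c$, where $1\le u<v\le N$ and $c$ is an integer with $|c|\le M$. Repetitions are allowed. View the equations as edges on $[N]$. A subsystem has a real solution exactly when the signed sum of right-hand sides is zero around every simple cycle. In that case, propagation along a spanning forest gives an integer solution with all $|z_v|\le NM$.

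Set
$$\Lambda=Nm+1,\qquad L=m+2\Lambda NM,\qquad P_v=2vL,\qquad n=P_N+m.$$
If the $j$-th equation is $z_v-z_u=c$, create the interval $\{P_u+1,\dots,P_v+j\}$. Require $(v-u)L+\Lambda c$ of its nodes to be RED and the rest to be BLACK. Both numbers are nonnegative. The intervals are distinct, since their right endpoints differ modulo $2L$.

**Property 2.** *A set of these intervals can be satisfied simultaneously if and only if the corresponding equations have a common solution.*

Given an integer solution with $|z_v|\le NM$, color exactly $L+\Lambda(z_{v+1}-z_v)$ nodes of $\{P_v+m+1,\dots,P_{v+1}\}$ RED, for each $v<N$. This number lies between $0$ and $2L-m$, so there is room. Color all other nodes BLACK. The RED count of each chosen interval telescopes to its requirement.

Conversely, given a coloring, let $y_v$ be the number of RED nodes in $[P_v]$ minus $vL$. A satisfied interval gives $|y_v-y_u-\Lambda c|\le m$. Summing around a simple cycle of satisfied intervals gives $\Lambda|\sum\pm c|\le Nm<\Lambda$. Hence $\sum\pm c=0$, which proves the property.

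The construction takes time polynomial in $N$, $m$ and $M$. If some $N_0$ has $u\le N_0<v$ in every equation, then all intervals contain the node $P_{N_0}+1$.

**Numbers encoding labels.** Take a bipartite 2-CSP with edge set $E$, relations $R_e$ and labels from a set $\Sigma$. Let $T\ge2$ be an integer. We use a classical Sidon-type construction; see [8] for Sidon sets in exact lower bounds for difference constraints.

An *item* is a triple in $\{\text{left},\text{right}\}\times[T]\times\Sigma$. Number the items $1,\dots,Q$, and give item $w$ the code $\sum_{i=1}^4 w^i(4Q^4+1)^i$. A sum of four codes reveals the first four power sums of the item numbers. Newton's identities therefore give the following.

**Property 3.** *A multiset of four items is determined by the sum of its codes. By padding, so is a multiset of two items.*

Write $\lambda_j(a)$ and $\mu_l(b)$ for the codes of $(\text{left},j,a)$ and $(\text{right},l,b)$.

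**Equations encoding relations.** Give each vertex $u$ the unknowns $z_{u,1},\dots,z_{u,T}$, listing those of left vertices first. For each edge $e=uv$ with $u$ on the left, all $j,l\in[T]$ and all $(a,b)\in R_e$, add the equation
$$z_{v,l}-z_{u,j}=\mu_l(b)-\lambda_j(a).$$
By Property 3, at most one equation can hold for each triple $(e,j,l)$.

**Claim 4.** *If the 2-CSP has value 1, then $T^2|E|$ equations can be satisfied. If its value is at most $\delta$, then at most $(\delta+2/T)^{1/4}\,T^2|E|$ can.*

For the first statement, set each unknown to the code of the label of its vertex.

For the second, let $z$ satisfy $pT^2|E|$ equations. Let $G_e\subseteq[T]^2$ be the set of pairs $(j,l)$ at which an equation of $e$ holds, and let $p_e$ be its density. The average of the $p_e$ is $p$.

Choose $j,j',l,l'\in[T]$ independently and uniformly. If $j\ne j'$, label a left vertex $u$ with $a$ whenever $z_{u,j}-z_{u,j'}=\lambda_j(a)-\lambda_{j'}(a')$ for some labels $a,a'$ of $u$. By Property 3, such an $a$ is unique. Label the right vertices in the same way, using $l,l'$ and $\mu$. Label all remaining vertices arbitrarily.

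Fix $e=uv$. By two applications of Cauchy–Schwarz, with probability at least $p_e^4-2/T$ we have $j\ne j'$, $l\ne l'$ and $\{j,j'\}\times\{l,l'\}\subseteq G_e$. In this event the alternating sum of the four right-hand sides is zero. By Property 3, the two equations at each of the four unknowns then use the same label. Subtracting equations shows that $u$ and $v$ receive the labels used by the equation at $(j,l)$, so $e$ is satisfied. Averaging over $e$ and using convexity gives $\delta\ge p^4-2/T$, which proves the claim.

**Choice of the 2-CSP.** With $T=\lceil2/\delta\rceil$, a 2-CSP of size $S$ yields a coloring instance of size $(S/\delta)^{O(1)}$ with gap $(2\delta)^{-1/4}$.

For bipartite 2-CSPs and every $c$, distinguishing value 1 from value at most $(\log S)^{-c}$ is NP-hard [19, 12]. Distinguishing value 1 from value at most $2^{-(\log S)^{1-\epsilon}}$ is NP-hard under quasi-polynomial reductions [22]. This proves (a) and (b).

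For (c) we use the unordered repetition of Dinur [10]; see also [11]. By [9], a formula with $s$ clauses reduces to a bipartite 2-CSP with constantly many labels and $s\le|E|\le s(\log s)^{O(1)}$. Its value is 1 if the formula is satisfiable, and bounded away from 1 otherwise.

Put $\ell=\lceil s/(\log\log s)^2\rceil$. For each $\ell$-subset of $E$, join its set of left endpoints to its set of right endpoints. Labels are assignments to these sets, and the new relation asks that all $\ell$ old ones hold. This instance has size $2^{O(\ell\log\log s)}=2^{o(s)}$.

An assignment of value $\nu$ wins the $\ell$-fold parallel repetition with probability at least $\nu(1-\ell/|E|)^\ell=\nu\,2^{-o(\ell)}$. For an unsatisfiable formula, Raz's theorem [22] thus gives $\nu\le2^{-\Omega(\ell)}$. The coloring instance has gap $2^{\Omega(\ell)}$, and $\log n$ lies between $\Omega(\ell)$ and $O(\ell\log\log s)$. This proves (c). ∎

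Property 2 also applies to almost feasible instances. Under the Unique Games Conjecture, it is NP-hard to distinguish $(1-\epsilon)$-satisfiable difference systems with bounded right-hand sides from those that are at most $\epsilon$-satisfiable [20]. The same then holds for interval constrained coloring, so the $5/16$ guarantee does not survive any constant rate of wrong measurements. A proof of the conjecture has been announced in [21].

With an unbounded number of colors, even the ratio $\sqrt{\mathrm{OPT}}$ is out of reach.

**Theorem 5.** *If $k$ is part of the input, ratio $m^{1-\epsilon}$ is NP-hard to achieve for every $\epsilon>0$.*

*Proof.* Take a graph on $[m]$ with at least one edge and independence number $\alpha$. Use one color per edge and one filler color. Form $2m-1$ consecutive blocks, each with one node per edge. Let $I_v$ consist of the blocks $v,\dots,v+m-1$. It requires color $e$ zero times if $v\in e$, and once otherwise. Its remaining nodes must be filler.

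Given an independent set, choose for each edge $e$ an endpoint $v$ such that the other endpoint is outside the set. Give color $e$ to the node of $e$ in blocks $v-1$ and $v+m$, where these exist. Then $I_v$ does not contain $e$, and every other interval contains it once. With filler elsewhere, all intervals of the independent set are satisfied.

Conversely, if $u<w<v$ and $uv$ is an edge, then $I_u,I_w,I_v$ cannot all be satisfied, because $I_w\subseteq I_u\cup I_v$. So taking every second satisfied interval gives an independent set. Thus $\alpha\le\mathrm{OPT}\le2\alpha$, and $\alpha$ is NP-hard to approximate within $m^{1-\epsilon}$ [25]. ∎

## 3 Tight gap hardness

We now aim for a gap of $K^2$ against $O(K)$. We first prove two combinatorial lemmas. We then turn a formula into a 2-CSP with a constant gap and only a linear number of bits in total, and finally combine the three.

**Sets with few overlaps.** The first lemma replaces Property 3.

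**Definition 6.** Let $\phi_1,\dots,\phi_N:\Sigma\to\mathbb Z$, let $V\subseteq[N]$ and let $z\in\mathbb R^V$. The *position* of $(x,a)\in V\times\Sigma$ is $z_x-\phi_x(a)$. The pair is *shared within $V$* if some $(y,b)\in V\times\Sigma$ with $y\ne x$ has the same position.

**Lemma 7.** *(a) Let $q\ge\max(N,100)$, and let $\psi_1,\dots,\psi_N:[q]\to[q^9]$ be independent and uniformly random. With probability at least $0.9$, all the maps are injective and, for every nonempty $V$ and every $z$, fewer than $6|V|$ pairs are shared within $V$.*

*(b) There is an absolute constant $c$ with the following property. For each fixed $N$, given a set $\Sigma$, one can deterministically compute in time $O(|\Sigma|^c)$ injective maps $\phi_1,\dots,\phi_N:\Sigma\to[M]$, with $M=O(|\Sigma|^c)$, such that for every $z$ at most $12N$ pairs are shared within $[N]$.*

*Proof.* (a) Suppose that $|V|=v$ and at least $6v$ pairs are shared. Group them by position. A group of size $t\ge2$ contains at least $t/3$ disjoint couples. So there is a solvable list of $2v$ equations
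$$z_x-z_y=\psi_x(a)-\psi_y(b)$$
that involves $4v$ distinct pairs and at most $v$ unknowns.

There are at most $(Nq)^{4v}\le q^{8v}$ candidate lists. Fix one, and expose the random values on a spanning forest of its equations. This determines the left-hand sides of all the other equations, of which there are at least $v$. Each of them uses fresh random values, so the list is solvable with probability at most $q^{-9v}$. Including injectivity, the failure probability is at most $\sum_{v\ge1}q^{-v}+Nq^{-7}<0.1$.

(b) We use code concatenation. Put $q=\max(N,2^{42})$ and fix maps $\psi_x$ as in (a). They do not depend on $\Sigma$. Let $\ell$ be the least positive integer with $q^{\ell/42}\ge|\Sigma|$, so that $q^\ell\le q|\Sigma|^{42}$.

At most $2^\ell q^{20\ell/21}\le q^{41\ell/42}$ words of $[q]^\ell$ agree with a given word in more than $\ell/21$ coordinates. Greedy selection therefore identifies $\Sigma$ with a set of words, any two of which agree in at most $\ell/21$ coordinates. Define
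$$\Phi_x(a)=(\psi_x(a_1),\dots,\psi_x(a_\ell)),\qquad \pi(w)=\sum_{j=1}^\ell w_jq^{11(j-1)},\qquad \phi_x=\pi\circ\Phi_x.$$
If an integer vector $w$ has all entries below $q^{11}$ in absolute value and $\pi(w)=0$, then $w=0$. Hence $\phi_x$ is injective. Its values are at most $q^{11\ell}=O(|\Sigma|^{462})$.

Suppose that more than $12N$ pairs are shared for some $z$. Starting from $V=[N]$, repeatedly delete an index that has at most six pairs shared within $V$. Each deleted shared pair causes at most one other pair to stop being shared, so each step loses at most 12 shared pairs. We end with a nonempty $V$ in which every index has at least seven.

Consider all true equations $z_x-z_y=\phi_x(a)-\phi_y(b)$ with distinct $x,y\in V$. Around a simple cycle, the signed sum of the vectors $\Phi_x(a)-\Phi_y(b)$ is mapped to zero by $\pi$. Its entries are at most $Nq^9<q^{11}$ in absolute value, so it vanishes. Hence there are vectors $Z_x\in\mathbb Z^\ell$ with $Z_x-Z_y=\Phi_x(a)-\Phi_y(b)$ for all these equations.

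For each $x\in V$, choose seven words $a$ such that $(x,a)$ is shared within $V$. In a random coordinate, they show on average at least $7-\binom72/21=6$ distinct symbols. So some coordinate $j$ gives at least $6|V|$ distinct pairs $(x,a_j)$. All of them are shared within $V$ for the maps $\psi_x$ and the $j$-th coordinates of the $Z_x$. This contradicts (a). ∎

**Bundles of variables.** As in [11], we combine the vertices of a 2-CSP into overlapping sets $S_1,\dots,S_N$. An assignment to $S_x$ is *valid* if it satisfies all edges inside $S_x$. Assignments to $S_x$ and $S_y$ *agree* if they coincide on $S_x\cap S_y$. We need a bound on agreement in which the constant $D$ does not depend on $N$.

**Lemma 8.** *For all $\eta\in(0,1)$ and $\Delta,d\ge2$ there are $D,\theta>0$ such that the following holds for all large $H$ and all $N\le2^{\theta H}$. Fix a loopless multigraph on $[H]$ in which every vertex lies in at most a $\Delta/H$ fraction of the edges. Form $S_1,\dots,S_N$ by putting each vertex into each set independently with probability $1/d$. With probability at least $0.9$:*

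*(i) every $S_x$ has at most $2H/d$ vertices;*

*(ii) for every 2-CSP of value at most $1-\eta$ on this multigraph, every $V\subseteq[N]$, and all valid assignments $f_x$ to $S_x$ for $x\in V$, at most $D|V|$ pairs of them agree.*

*Proof.* Choose $t$ with $(1-d^{-2})^t\le\eta/4$. For $t$ given sets, the fraction of edges lying inside none of them has mean at most $\eta/4$. It changes by at most $\Delta/H$ when the memberships of one vertex change. By McDiarmid's inequality, it exceeds $\eta/2$ with probability at most $\exp(-\eta^2H/(8\Delta^2))$.

For small enough $\theta$, the Chernoff bound and a union bound thus show the following with probability $1-o(1)$: (i) holds, and any $t$ of the sets together contain all but an $\eta/2$ fraction of the edges. Suppose this happens and (ii) fails. We extract a short certificate, and then show that such a certificate is unlikely to exist.

A *conflict* among some assignments is a vertex to which two of them give different labels. Any $t$ of the $f_x$ have at least $\eta H/(2\Delta)$ conflicts. Indeed, merge them into one assignment to $[H]$, resolving conflicts and filling gaps arbitrarily. It violates at least an $\eta$ fraction of the edges, and each violated edge either touches a conflict or lies inside none of the $t$ sets.

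The graph of agreeing pairs has a subgraph of minimum degree at least $D$, say on $v$ indices. Put $\gamma=\eta/(16\Delta d)$, and make each of these indices a *seed* independently with probability $\gamma/4$. Choose $D$, depending only on $t$ and $\gamma$, so that an index has fewer than $t$ seed neighbors with probability at most $1/16$.

By Markov's inequality, some outcome has at most $\gamma v$ seeds and at most $v/4$ indices with fewer than $t$ seed neighbors. So at least $v/2$ non-seeds have $t$ seed neighbors. Call them *followers*, and fix $t$ such neighbors for each.

At each vertex of the 2-CSP, map the labels to independent random bits. A conflict survives this with probability at least $1/2$. Let $X_x$ be the set of surviving conflicts among the $t$ seeds of the follower $x$. For some choice of the bits,
$$\sum_x|X_x|\ \ge\ \frac{\eta Hv}{8\Delta}=2\gamma dHv,\qquad\text{and}\qquad S_x\cap X_x=\emptyset\ \text{ for every follower }x. \tag{2}$$
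The second condition holds because $f_x$ agrees with each of its seeds.

The certificate lists the $v$ indices, their roles, the $t$ seeds of each follower, and one string in $\{0,1\}^H$ for each seed. It does not refer to the 2-CSP. There are at most $(3N^{t+1}2^{\gamma H})^v$ certificates.

Fix one and expose the sets of its seeds, which determines all the $X_x$. The sets of the followers are still independent, so (2) holds with probability at most $(1-1/d)^{2\gamma dHv}\le2^{-2\gamma Hv}$. The total probability is at most
$$\sum_{v\ge1}\big(3N^{t+1}2^{-\gamma H}\big)^v,$$
which is $o(1)$ if $\theta\le\gamma/(2t+2)$. ∎

**Codes.** A polylogarithmic loss in size, as in [9], would make $D$ depend on the formula. To avoid it, we combine algebraic geometry codes with tensor products, an idea taken from [3]. Such codes also give the linear-size proofs of [5]. Let $\mathbb F$ be the field with 1024 elements.

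**Lemma 9.** *For infinitely many $g$ there are linear spaces $\mathcal A\subseteq\mathcal B\subseteq\mathbb F^h$, with $h=24g$, such that:*

*(i) $\mathcal A$ contains the all-ones word, and its projection to the first $g$ coordinates is onto;*

*(ii) the coordinatewise product of any four words of $\mathcal A$ lies in $\mathcal B$;*

*(iii) a nonzero word of $\mathcal B$ has at most $h/2$ zeros.*

*Proof.* By [23], there are smooth projective curves over $\mathbb F$ of genus $g\to\infty$ with $(31-o(1))g$ rational points. Take distinct rational points $p_0,\dots,p_h$. Let $\mathcal A$ and $\mathcal B$ be the evaluations at $p_1,\dots,p_h$ of the Riemann–Roch spaces of $3g\,p_0$ and $12g\,p_0$. The divisor $3g\,p_0-p_1-\dots-p_g$ has degree $2g>2g-2$, so Riemann–Roch gives (i). Pole orders add under products, which gives (ii). A nonzero function in the larger space has at most $12g$ zeros, which gives (iii). ∎

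Fix such a $g$, and a linear map $\mathrm{Enc}:\mathbb F^g\to\mathcal A$ that keeps its argument as the first $g$ coordinates.

**A matrix encoding the formula.** Take a formula with $s$ clauses of at most three literals, in which each variable occurs in at most three clauses. The usual cycles of implications achieve this at a linear cost in size.

Let $\kappa$ be the least multiple of $g^2$ with $g\kappa\ge s$. Distribute the clauses among $g$ *rows*, with at most $\kappa$ in each. A variable shares a row with fewer than $9\kappa$ others. So we can greedily give each variable a *column* in $[9\kappa]$ such that distinct variables of one row have distinct columns.

For a column $t$, let $U_t$ be the space of words $w\in\mathcal A$ such that $w_i=w_{i'}$ whenever one variable of column $t$ occurs in both rows $i$ and $i'$. At most $2^{g^2}$ different spaces arise. Add at most $g^22^{g^2}$ unused columns so that the number of columns with each space is a multiple of $g^2$. Let $T$ be the resulting number of columns. For $e\in[\kappa]$, let $U_{T+e}$ be the space of words in $\mathcal B$ that vanish on the first $g$ coordinates.

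The $e$-th clause of row $i\le g$ defines a polynomial $P_{i,e}(X_1,\dots,X_T)$ of degree at most three. It has a factor $1-X_t$ for each positive literal and a factor $X_t$ for each negative literal, where $t$ is the column of the variable. A missing clause gives the zero polynomial. Applying Enc to the $g$ coefficients of each monomial defines $P_{i,e}$ for all $i\le h$.

Call row $i$ of a matrix $W\in\mathbb F^{h\times(T+\kappa)}$ *correct* if
$$W_{i,T+e}=P_{i,e}(W_{i,1},\dots,W_{i,T})\qquad\text{for all }e\in[\kappa]. \tag{3}$$
Call $W$ *admissible* if its $t$-th column lies in $U_t$ for every $t$.

**Property 10.** *If the formula is satisfiable, some admissible matrix has all rows correct. If some admissible matrix has more than $h/2$ correct rows, the formula is satisfiable.*

If the first $T$ columns lie in $\mathcal A$, then for each $e$ the right-hand sides of (3) form a word of $\mathcal B$, by Lemma 9.

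Given a satisfying assignment, let $W_{i,t}\in\{0,1\}$, for $i\le g$ and $t\le T$, be the value of the variable of column $t$ in row $i$, or zero if there is none. Extend these columns by Enc, and define the last $\kappa$ columns by (3). The resulting matrix is admissible.

Conversely, for an admissible matrix, the differences between the two sides of (3) form a word of $\mathcal B$ for each $e$. If it has more than $h/2$ zeros, it vanishes. Then $P_{i,e}$ vanishes at row $i$ for all $i\le g$. Each variable has the same entry in all rows where it occurs, and we set it to true exactly when this entry is 1. Every clause has a vanishing factor, and hence a true literal. This proves the property.

**Planes encoding the matrix.** Split the columns into $B$ batches of $g^2$ columns with a common space, and write $U^\beta$ for the space of batch $\beta$. Index the columns by triples $(\beta,j,l)$ with $j,l\le g$. Note that
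$$B=(T+\kappa)/g^2\le10s/g^3+O_g(1).$$

Each cell of the cube $[h]^3$ is to hold a vector of $\mathbb F^B$. An axis-parallel line is *vertical* if its first coordinate varies. A filling of a line is *legal* if, for every $\beta$, its $\beta$-th components form a word of $U^\beta$ when the line is vertical, and of $\mathcal A$ otherwise.

We define a 2-CSP on the complete graph whose vertices are the $H=3h$ axis-parallel planes. A label of a plane is a filling of it in which all lines are legal. For the plane with first coordinate $i$ there is one more condition: reading component $\beta$ of cell $(i,j,l)$ as $W_{i,(\beta,j,l)}$, for $j,l\le g$, must give a correct row $i$. Two labels are *compatible*, and satisfy their edge, if they coincide on their common cells.

The label sets are nonempty. A plane with fixed first coordinate can take any correct row, extended by Enc in both directions. The other planes can take the zero filling. Each plane has at most $1024^{Bh^2}\le2^{c_1s/H+O_g(1)}$ labels, where $c_1$ is an absolute constant.

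**Property 11.** *This 2-CSP has value 1 if the formula is satisfiable, and value at most $1-1/72$ otherwise.*

For a satisfiable formula, place the matrix of Property 10 in the cells $[h]\times[g]^2$. Extend it by Enc along the second and third coordinates. In component $\beta$, every vertical line is a linear combination of columns of batch $\beta$. So all lines are legal, and the planes receive compatible labels.

For the converse we follow the analysis of the plane test in [4, 24]. Suppose that an assignment violates less than a $1/72$ fraction of the edges, hence fewer than $h^2/16$ edges. Call a plane *heavy* if it is incompatible with at least $h/4$ others. There are fewer than $h/2$ heavy planes.

Two incompatible planes differ in at least $h/2$ cells of their common line, by Lemma 9(iii). The third plane through each such cell is incompatible with one of the two, so one of the two is heavy. The non-heavy planes are therefore pairwise compatible, and they define a filling $F$ of their union. Let $J_1,J_2,J_3\subseteq[h]$ index them in the three directions. Each of these sets has more than $h/2$ elements.

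By Lemma 9(iii), a word of $\mathcal A$ is a linear function of its restriction to $J_2$. Write $w_j=\sum_{j'\in J_2}\alpha_{jj'}w_{j'}$, and define $\alpha'_{ll'}$ in the same way for $J_3$. For all $i\in[h]$, put
$$W_{i,(\beta,j,l)}=\sum_{j'\in J_2}\sum_{l'\in J_3}\alpha_{jj'}\,\alpha'_{ll'}\,F(i,j',l')_\beta .$$
Each column is a linear combination of words of $U^\beta$, so $W$ is admissible. For $i\in J_1$, the sum equals $F(i,j,l)_\beta$, so row $i$ is correct. By Property 10 the formula is satisfiable, which proves Property 11.

We can now prove the main result. Its second part assumes *randomized Gap-ETH* [10, 17]: for some $\delta_0,\epsilon_0>0$, no randomized $O(2^{\delta_0s})$-time algorithm distinguishes satisfiable 3-SAT formulas with $s$ clauses and bounded occurrences from those that are at most $(1-\epsilon_0)$-satisfiable.

**Theorem 12.** *Fix $k\ge2$ and consider maximum interval constrained $k$-coloring.*

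*(a) Under ETH, no algorithm with running time $f(\mathrm{OPT})\,n^{O(1)}$, for any function $f$, has ratio $o(\sqrt{\mathrm{OPT}})$.*

*(b) Under randomized Gap-ETH, for every $C$ there are $\delta,D'>0$ such that no randomized $O(n^C)$-time algorithm, given an instance and an integer $K\ge n^\delta$, distinguishes $\mathrm{OPT}=K^2$ from $\mathrm{OPT}\le D'K$. In particular, no polynomial time algorithm has ratio $n^{o(1)}$.*

*Both statements hold even if all intervals contain a common node.*

*Proof.* Both parts use the same construction. Take a 2-CSP whose value is either 1 or at most $1-\eta$, and $N=2K$ sets $S_x$ as in Lemma 8. For each $x$, identify the valid assignments to $S_x$ with distinct elements of a common set $\Sigma$. Take injective maps $\phi_x$ on $\Sigma$ for which at most $12N$ pairs can be shared, as in Lemma 7.

For all $x\le K<y$ and all agreeing valid assignments $a$ to $S_x$ and $b$ to $S_y$, write the equation
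$$z_y-z_x=\phi_y(b)-\phi_x(a).$$
Remove duplicates and apply Property 2. All intervals then contain a common node. At most one equation holds for each $(x,y)$, so $\mathrm{OPT}\le K^2$.

If the 2-CSP has value 1, let $a_x$ be the restriction of a satisfying assignment to $S_x$, and put $z_x=\phi_x(a_x)$. This gives $\mathrm{OPT}=K^2$.

Otherwise, fix any $z$, and group by position the pairs $(x,a)$ with $a$ valid. Every satisfied equation comes from two agreeing members of one group. By injectivity, a group contains at most one assignment for each $x$. By Lemma 8(ii), a group of size $v$ therefore accounts for at most $Dv$ equations. The groups of size at least two have at most $12N$ members in total. Hence
$$\mathrm{OPT}\le12DN=24DK.$$

(a) Suppose that an algorithm has running time $f(\mathrm{OPT})\,n^C$, with $C\ge1$, and ratio $\rho(\mathrm{OPT})=o(\sqrt{\mathrm{OPT}})$. We use the 2-CSP of Property 11, with $\eta=1/72$ and $\Delta=2$. Choose the constants in the following order.

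1. Choose a large $d$, specified below. Lemma 8 gives $D$ and $\theta$.
2. Choose $K$ with $K^2/\rho(K^2)>24DK$.
3. Choose $g$ in Lemma 9 so large that Lemma 8 applies with $H=72g$ and $N=2K$.

The codes and the sets $S_x$ do not depend on the formula, so we fix them once and for all. The maps $\phi_x$ come from Lemma 7(b). Thus the reduction is deterministic.

Each $S_x$ has at most $2H/d$ planes, so we may take $|\Sigma|=O(2^{2c_1s/d})$. The running time of the reduction and the number $n$ are therefore $O(2^{c_2s/d})$. Here $c_2$ is absolute, and only the hidden factor depends on $d$, $K$ and $g$.

Since $\mathrm{OPT}\le K^2$, the factor $f(\mathrm{OPT})$ is bounded by a constant. The algorithm satisfies more than $24DK$ intervals exactly when the formula is satisfiable. So 3-SAT can be decided in time $O(2^{Cc_2s/d})$, which contradicts ETH for large enough $d$.

(b) We use the clause-variable 2-CSP of the gap formula. A clause is labeled by a satisfying assignment, a variable by a truth value, and each occurrence checks consistency. This 2-CSP has $H=\Theta(s)$ vertices and at most seven labels per vertex, and $\eta$ and $\Delta$ are constants.

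Given $d$, decrease $\theta$ so that $\theta\le1/d$, and put $K=\lfloor2^{\theta H-1}\rfloor$. Sample the sets as in Lemma 8, and stop if one of them is too large. Sample the maps as in Lemma 7(a), with $q=\max(N,|\Sigma|,100)$. Both samples are good with probability at least $0.8$.

The running time and $n$ are $2^{O(s/d)}$, while $K=2^{\Omega(\theta s)}$. Hence $K\ge n^\delta$ for some $\delta=\delta(d)>0$. If $d$ is large in terms of $C$, a distinguishing algorithm with $D'=24D$ contradicts randomized Gap-ETH. The gap is at least $n^\delta/D'$, which gives the last assertion of (b). ∎

**Corollary 13.** *Under ETH, the maximum feasible subsystem problem has no polynomial time algorithm with ratio $o(\sqrt{\mathrm{OPT}})$ or $o(N)$, where $N$ is the number of variables. This holds both for difference systems and for interval matrices.*

*Proof.* The difference systems in the proof of Theorem 12(a) have $2K$ variables and a gap of $K^2$ against $24DK$. So the same choice of constants excludes both ratios.

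For interval matrices, substitute $x_w=z_{w+1}-z_w+2NM$. The equation $z_v-z_u=c$ becomes
$$x_u+\dots+x_{v-1}=c+2NM(v-u).$$
A feasible difference subsystem has a solution with all $|z_v|\le NM$, and this gives $x\ge0$. Conversely, every $x$ determines a suitable $z$. The two systems therefore have the same feasible subsystems. ∎

For difference systems, ratio $O(N)$ is achieved by keeping a most frequent equation for each pair of variables and satisfying the best star. So this bound is tight as well.
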